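\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[superscript]{cite}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Diffuse Scattering Turns a Model Metal--Organic Framework\\ into a Universal Reservoir Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solid whose disorder responds to its surroundings can process information. Simulations of the metal--organic framework DUT-8 have shown that its X-ray diffuse scattering supports several machine learning benchmarks, but the range of tasks open to such a material has been unknown. Here we prove that the six-vertex model of DUT-8 is a universal reservoir computer. One uniform chemical field and a linear readout of the ensemble-averaged powder pattern suffice to approximate every fading-memory task to any accuracy, uniformly over all input sequences. No interaction is designed or trained, and the input is only digitised and given a small periodic dither. The proof shows that, under a strong bias field, pair correlations at successive distances are the successive moments of a profile that records the input history. Analytic continuation then gives error-free waveform transformation and finite classification at all but isolated values of the bias, including within the disordered phase. These results place no limit on what responsive disorder can compute within the fading-memory class, given large enough domains and precise enough measurements.
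\end{abstract}

\section*{Introduction}

Local bonding rules can leave a crystal with many possible structures while correlating the choices made at different sites. Such correlations appear in diffraction as structured diffuse scattering.\cite{Keen} The metal--organic framework DUT-8\cite{Klein} is an unusually clean example. Its allowed structures are those of the six-vertex model, and exchanging the guest in its pores moves it reversibly between different disordered states.\cite{Ehrling}

A response of this kind is the raw material of reservoir computing, in which a fixed dynamical system is driven by a signal and only a linear map from its measured state to the output is trained.\cite{Jaeger,Tanaka} Greenbaum, Branford and Goodwin recently proposed DUT-8 as a reservoir, with a guest-induced `chemical field' as input and diffuse scattering as readout.\cite{Greenbaum} Their Monte Carlo study reached accuracies similar to those of chemical\cite{Baltussen} and nanomagnetic\cite{Gartside} reservoirs on a selection of classification and time-series tasks. They named the underlying behaviour `responsive disorder'.

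Benchmarks cannot show whether other tasks lie permanently out of reach. The property that excludes this is universality: the ability to approximate every input--output map with fading memory. Classical proofs obtain it from polynomial readouts\cite{Boyd} or from couplings chosen to suit the task.\cite{Grigoryeva} Two recent theorems come closer to the physical setting. Ehlers, Nurdin and Soh treat stochastic networks, using adjustable couplings and the probabilities of all network states as readout.\cite{Stochastic} Ehlers and co-workers treat a single atom in front of a mirror, in a linear regime where powers of the measured signal supply the nonlinearity.\cite{Atom} A crystal offers none of these resources. Its interactions repeat from cell to cell, every cell receives the same input, and diffraction reports only spatially averaged pair correlations.

Here we show that the DUT-8 model is universal despite these restrictions. To our knowledge, this is the first such theorem for a lattice model with uniform interactions read out by diffraction. After defining the model, we derive the leading response of its diagonal pair correlations to an arbitrary input under strong bias. We use this response to recognise individual input sequences with a linear readout, from which universality follows. We then continue the argument into the disordered phase, where the two types of task considered by Greenbaum \emph{et al.} can be solved exactly. We close with the mechanism and limits of these results. All the work is analytical, and the technical estimates are proved in the appended Supporting Information (SI).

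\section*{The driven DUT-8 model}

DUT-8 consists of parallel columns with repeat length $c$, placed on a square grid of spacing $a$. Each linker offsets the two columns it joins by $\pm\delta$ along their axis.\cite{Ehrling} A structure is therefore a set of integer heights $h(x)$, $x=(x_1,x_2)\in\mathbb Z^2$, that differ by one between nearest neighbours. This is the standard height representation of the six-vertex model.\cite{Beijeren} A square channel has $D_{2d}$ geometry if both of its diagonals join columns of equal height, and $C_{2h}$ geometry otherwise. In the \emph{flat state} $h_0$, the height is 0 for even $x_1+x_2$ and 1 for odd $x_1+x_2$, so every channel is $D_{2d}$. We let the columns in a finite square $\Lambda$ move and hold the others in the flat state.

The chemical field is that of Greenbaum \emph{et al.},\cite{Greenbaum} normalised so that each $D_{2d}$ channel has energy $-H$ in units of $k_{\rm B}T$. The equilibrium model is then the F model, whose bulk is disordered for $H\le\ln2$.\cite{Lieb} We split the field into a constant bias and a bounded input:
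\begin{equation}
H(t)=H_0+u(t),\qquad \varepsilon=e^{-2H_0},\qquad X(t)=e^{-2u(t)}.
\end{equation}
The input holds the value $u_m$ throughout step $m$. The step duration $\tau>0$ is arbitrary.

A column can slide when its four nearest neighbours have a common height. It then moves by two units to the other side of that height, which is the shortest possible loop flip. If $k$ of its four diagonal neighbours are level with it, the slide changes the number of $D_{2d}$ channels by $4-2k$. We give it the rate
\begin{equation}
w_k=g\big[(\varepsilon X)^{k-2}\big],\qquad g(y)=\frac{y}{1+y}\quad\text{or}\quad g(y)=\min(1,y),
\label{rates}
\end{equation}
for heat-bath or Metropolis kinetics, respectively. The distribution of structures forgets its initial condition exponentially fast (SI, section 1). Each input history thus defines a unique ensemble, whose averages we write as $\langle\cdots\rangle$.

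The readout is the powder pattern of a coherently scattering $W\times W$ block $D$ inside $\Lambda$. We say that a sample has \emph{reach} $R$ if $W\ge R+2$ and $\Lambda$ extends at least $R$ columns beyond $D$ on every side. The columns are treated as identical, rigid and axially symmetric, so that they scatter into the planes $Q_z=2\pi l/c$. For $2\pi/c<Q<4\pi/c$ only $l=0,\pm1$ contribute, and the orientational average is
\begin{equation}
I(Q)=I_0(Q)+f(Q)\sum_{x,y\in D}\big\langle\cos\big(\alpha[h(x)-h(y)]\big)\big\rangle\,J_0(\kappa a|x-y|).
\label{powder}
\end{equation}
Here $\alpha=2\pi\delta/c$, $\kappa^2=Q^2-(2\pi/c)^2$, and the $l=0$ term $I_0$ is independent of the heights. We assume $\sin\alpha\neq0$, since a slide would otherwise be invisible. We work in any open window of this range in which the form factor $f$ is positive. With $c\approx9.4$\,\AA, the angles used by Greenbaum \emph{et al.} fall within the range. A \emph{linear readout} is a constant plus a weighted sum of finitely many intensities in the window, taken at the end of a step. The weights do not depend on time.

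\section*{Results}

We first identify what the powder pattern measures. The functions $J_0(\kappa a\varrho_i)$ for distinct distances $\varrho_i$ are linearly independent on any interval. Indeed, a vanishing combination with coefficients $c_i$ would vanish for all $\kappa$ by analyticity. Its Taylor series would give $\sum_ic_i\varrho_i^{2p}=0$ for all $p\ge0$, forcing every $c_i$ to be zero. Equation~\eqref{powder} can therefore be inverted using finitely many values of $Q$. In particular, the quantity
\[
Z_r=\text{mean of }\big\langle\cos\big(\alpha[h(x)-h(y)]\big)\big\rangle\text{ over pairs in $D$ with }|x-y|=r\sqrt2
\]
is a linear readout. Under strong bias, these readouts obey a closed set of equations.

\medskip\noindent\textbf{Result 1.} \emph{For a sample of reach $R$, either choice of kinetics, and $1\le r\le R$,}
\begin{equation}
Z_r-Z_{R+1}=\gamma_r\,\varepsilon^{r+2}\,[\Phi_r(t)+O(\varepsilon)]\qquad(\varepsilon\to0).
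\label{expansion}
\end{equation}
\emph{The $\gamma_r$ are positive geometric constants, and the $\Phi_r$ are the bounded solutions of}
\begin{equation}
\dot\Phi_0=-\Phi_0+X^2,\qquad \dot\Phi_r=-2\Phi_r+2X\Phi_{r-1}.
\label{cascade}
\end{equation}
\emph{The error is uniform over all times and all inputs with a given bound.}
\medskip

The proof is in sections 2 and 3 of the SI. Its physical content is that the cheapest way to correlate two columns at distance $r\sqrt2$ is to displace the straight diagonal rod between them. Such a rod nucleates at a rate proportional to $X^2$, grows at either end at a rate proportional to $X$, and shrinks at a rate independent of the input. Equation~\eqref{cascade} is a relative of the correlation equations of the Glauber--Ising chain.\cite{Glauber,Godreche} It also resembles the `gamma memory' of signal processing,\cite{deVries} except that the input multiplies the gain of every stage.

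This multiplication combines memory with nonlinearity. Let $s$ denote time measured backwards from the readout, and define
\begin{equation}
B(s)=\int_0^sX(t-s')\,ds',\qquad q\big(B(s)\big)=e^{-2s}\,\Phi_0(t-s).
\end{equation}
Since $X$ is bounded away from zero, the \emph{profile} $q(B)$ is defined for all $B\ge0$. Integrating Eq.~\eqref{cascade} $r$ times gives
\begin{equation}
\Phi_r(t)=\int\limits_{0<s_1<\dots<s_r}e^{-2s_r}\Phi_0(t-s_r)\prod_{i=1}^r2X(t-s_i)\,ds_i
=\frac{2^r}{(r-1)!}\int_0^\infty B^{r-1}q(B)\,dB.
\label{moments}
\end{equation}
Successive pair correlations are thus successive moments of one profile.

If $X\le X_*$, then every history satisfies $0\le q(B)\le X_*^2e^{-2B/X_*}$. Polynomials are dense in $L^2$ with this exponential weight, by completeness of the Laguerre polynomials,\cite{Szego} and hence also in $L^1$. For any bounded, compactly supported function $\varphi$, we can therefore choose a polynomial $P$ that makes
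\begin{equation}
\Big|\int(\varphi-P)\,q\,dB\Big|\le X_*^2\int|\varphi-P|\,e^{-2B/X_*}\,dB
\label{laguerre}
\end{equation}
as small as we wish. We call such an integral $\int\varphi q\,dB$ a \emph{probe}. Equations~\eqref{moments} and \eqref{laguerre} show that finite combinations of the $\Phi_r$ approximate any probe uniformly over all histories.

We next construct probes that recognise input sequences exactly. Suppose that the input takes $A$ distinct levels $\ell_1,\dots,\ell_A$, each an algebraic number; rational levels are an example. The Lindemann--Weierstrass theorem states that exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers.\cite{Baker} The values $X_j=e^{-2\ell_j}$ are therefore linearly independent over the rationals, which is all that we use. For a vector $\nu$ of $A$ non-negative integers with sum $|\nu|$, define the \emph{feature}
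\[
\chi_{\nu,j}=
\begin{cases}
1&\text{if the latest $|\nu|$ inputs contain each level $\ell_i$ exactly $\nu_i$ times}\\
&\text{and the input just before them is $\ell_j$,}\\
0&\text{otherwise.}
\end{cases}
\]
We claim that every feature is a probe.

To see this, put $b_\nu=\tau\sum_i\nu_iX_i$. These points are distinct, and any bounded interval contains only finitely many of them. The step boundaries of every history occur at such points on the $B$ axis. A boundary occurs at $b_\nu$ precisely when the latest $|\nu|$ inputs have composition $\nu$. Within a step at level $\ell_j$, the first of Eqs.~\eqref{cascade} gives
\begin{equation}
q=X_j^2e^{-2s}+Ce^{-s},\qquad \frac{ds}{dB}=\frac1{X_j}.
\label{piece}
\end{equation}
All inputs older than this step enter only through the constant $C$. The $2A$ decay constants $1/X_i$ and $2/X_i$ are distinct, again by rational independence. On a short fixed interval on either side of $b_\nu$, the profile of every history is thus a combination of the same $2A$ independent exponentials in $B$. Each coefficient is a probe, obtained by integrating $q$ against the dual basis on that interval.

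Let $\beta^+_{\nu,j}$ and $\beta^-_{\nu,j}$ be the coefficients of $e^{-2(B-b_\nu)/X_j}$ to the right and left of $b_\nu$, with $\beta^-_{0,j}=0$. If the history has no step boundary at $b_\nu$, they are equal. If it has one, then $s=|\nu|\tau$ there. By Eq.~\eqref{piece}, each coefficient is then $X_j^2e^{-2|\nu|\tau}$ if the step on that side has level $\ell_j$, and zero otherwise. In both cases
\begin{equation}
\chi_{\nu,j}-\chi_{\nu-e_j,j}=X_j^{-2}e^{2|\nu|\tau}\big(\beta^+_{\nu,j}-\beta^-_{\nu,j}\big),
\label{jump}
\end{equation}
where $e_j$ is the $j$th unit vector and the second term on the left is omitted when $\nu_j=0$. Induction on $\nu_j$ proves the claim. Note that the unknown constants $C$, and with them the whole of the more distant past, have dropped out.

It follows that linear readouts approximate any finite combination of features, uniformly over all histories. We first choose the polynomial in Eq.~\eqref{laguerre}, which fixes $R$. We then take any sample of that reach and make $\varepsilon$ small enough in Eq.~\eqref{expansion}. The tasks covered already include recall of the input after any delay and the parity of any number of recent bits.

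General tasks also depend on the order of the recent inputs. A task $F(z_m,z_{m-1},\dots)$ on signals in $[-1,1]$ has \emph{fading memory}\cite{Boyd} if the following holds. For every $\sigma>0$ there are $n$ and $\Delta>0$ such that $F$ changes by less than $\sigma$ when the latest $n$ values change by at most $\Delta$ and the older values change arbitrarily. We take $\Delta$ rational and apply the field
\begin{equation}
u_m=\Delta\left(\Big\lfloor\frac{z_m}{\Delta}\Big\rfloor+\frac{m\bmod n}{n}\right).
\label{dither}
\end{equation}
This is the digitised signal plus a sawtooth dither. It differs from $z_m$ by less than $\Delta$ and uses no stored data. The dither is akin to the periodic input masks used in delay-line reservoirs.\cite{Appeltant}

\medskip\noindent\textbf{Result 2 (universality).} \emph{Fix $\tau>0$ and either choice of kinetics. For every fading-memory task $F$ and every $\sigma>0$, there are $n$, $\Delta$ and $R$ with the following property. For any sample of reach $R$ and any sufficiently large bias, the input \eqref{dither} and a suitable linear readout reproduce $F$ to within $\sigma$, at every step and for every signal.}
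\medskip

For the proof, choose $n$ and $\Delta$ so that a function of the latest $n$ digitised values approximates $F$ to within $\sigma/2$. The field \eqref{dither} takes finitely many rational levels, and each level reveals both a digitised value and its step number modulo $n$. The composition of the latest $n-1$ inputs, together with the input before them, therefore determines all $n$ values in their correct order. The approximating function is consequently a finite combination of the features $\chi_{\nu,j}$ with $|\nu|=n-1$. A linear readout approximates this combination to within $\sigma/2$, which completes the proof.

Result 2 uses a strong bias, under which the disorder is dilute. We now remove this restriction for tasks that involve finitely many histories. Call a set of $M$ histories on the levels $\ell_j$ \emph{resolved} if, for each member, some feature equals one on that member and zero on all the others.

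\medskip\noindent\textbf{Result 3 (exact learning).} \emph{Fix $\tau>0$, heat-bath kinetics and a resolved set of $M$ histories. There is an $R$ such that, for any sample of reach $R$ and every real $H_0$ outside a discrete set, $M$ intensities suffice to reproduce arbitrary target values on these histories exactly. If the histories share one constant level before their latest $n$ steps, then $R=2A(Mn+1)$ is sufficient.}
\medskip

Regard each $\Phi_r$, $r\ge1$, as a vector in $\mathbb R^M$ by evaluating it on the $M$ histories. Combinations of these vectors approximate every feature, and hence every coordinate vector. They therefore span $\mathbb R^M$. Choose a basis $\Phi_{r_1},\dots,\Phi_{r_M}$, take $R\ge\max_ir_i$, and form the determinant
\begin{equation}
\mathcal D(H_0)=\det\big(Z_{r_1}-Z_{R+1},\dots,Z_{r_M}-Z_{R+1}\big).
\end{equation}
By Result 1, $\mathcal D$ is nonzero for large $H_0$. It is also analytic on the whole real line (SI, section 1), so its zeros are isolated. Away from these zeros the vectors $I(Q)-I_0(Q)$ span $\mathbb R^M$, and some $M$ of them form a basis. This proves the first statement.

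For the size bound, suppose that some combination $\tilde q$ of the $M$ profiles has vanishing moments of orders $0,\dots,R-1$, with $R=2A(Mn+1)$. At most $Mn$ step boundaries divide the $B$ axis into intervals on which $\tilde q$ is a sum of $2A$ real exponentials. On each interval, Rolle's theorem shows that $\tilde q$ either vanishes identically or has at most $2A-1$ zeros. Hence $\tilde q$ changes sign at most $(2A-1)(Mn+1)+Mn=R-1$ times, and there is a nonzero polynomial $P$ of degree below $R$ with $P\tilde q\ge0$. The integral of $P\tilde q$ vanishes, so $\tilde q=0$. Applying the resolving features, which are probes, shows that every coefficient in the combination is zero. Thus $\Phi_1,\dots,\Phi_R$ already span $\mathbb R^M$, as required.

Exact learning also survives the addition of collective moves. Let $\mathcal L$ be the heat-bath generator at a bias with $\mathcal D\ne0$. Let $\mathcal L'$ be any other Markov generator on the same structures whose rates depend on the current field, such as Metropolis flips of loops of all lengths. For the mixture $(1-\lambda)\mathcal L+\lambda\mathcal L'$, the determinant is analytic in $\lambda\in[0,1)$ and nonzero at $\lambda=0$. The conclusion of Result 3 therefore holds for all but isolated values of $\lambda$ in this range.

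Two applications correspond to the tasks of Greenbaum \emph{et al.}\cite{Greenbaum} For waveform transformation, take $u_m=\sin(2\pi m/N)$ with integer $N\ge3$. The levels are algebraic, and the pair $(u_m,u_{m-1})$ determines $m$ modulo $N$. Features with $|\nu|=1$ therefore resolve the $N$ phases, and $N$ intensities convert the sine wave into any waveform of the same period with zero error. For classification, take a finite rational grid in the plane. We supply the two coordinates as consecutive field values after a constant resting field, whereas the earlier study encoded them directly in the structure. The same features resolve the grid, so every labelling of it is reproduced exactly. Neither application needs a dither.

Result 3 also gives universality at a fixed bias if several samples are used in rotation. The finitely many dithered sequences of length $n$, each preceded by the resting input $u=0$, form a resolved set. Any function of $n$ digitised values can thus be read out exactly. If the rest lasts only $n'$ steps, the resulting error decays exponentially in $n'$. A bank of $n+n'$ samples, with their cycles staggered by one step, then supplies one output at every step. Only countably many choices of $n$, $\Delta$ and sample size arise. Such banks are therefore universal at every bias outside one countable set, including biases for which the field always remains in the disordered range.

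\section*{Discussion}

How can pair correlations alone carry so much information? The input controls both the rate at which correlations are created and the speed at which they spread. Distance in the crystal consequently records past time on a clock that the input itself sets. Different sequences leave their marks at different readings of this clock, and the diffraction pattern measures the moments of the resulting record. This supports the proposal that correlation and responsiveness are the essential ingredients of a solid-state reservoir.\cite{Greenbaum} It also shows that a large configurational entropy is not required, since Result 2 holds arbitrarily close to the ordered state.

The results have definite limits. They concern exact ensemble averages, and the signals in Eq.~\eqref{expansion} weaken rapidly with distance. The readout weights, and hence the numbers of crystallites and photons needed, may be very large. We give no bound on these costs and do not claim that the 27 channels of the earlier study suffice for a given task. The model is also idealised: it uses rigid columns, unnormalised intensities and a scattering block within a pinned crystal, in place of a periodic supercell. Pure loop dynamics ($\lambda=1$) is not covered, and the argument does not locate the exceptional biases.

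Three questions follow. The first is whether a single sample remains universal without the dither, or when driven continuously within the disordered phase. The second is which bias gives the best accuracy for a fixed measurement budget; this is where dense disorder may hold its real advantage. The third is whether Eq.~\eqref{cascade} can be observed during guest exchange, which would test whether real DUT-8 reorganises by single-column slides. The derivation rests on field-dependent nucleation and growth of linear defects, so we expect similar behaviour in other solids with responsive disorder.

\section*{Supporting Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{1. Fading memory and analyticity}

Every structure can be flattened by slides with $k\le2$. If the maximum height is at least 2, choose a column of that height with the largest $x_1$. It lies in $\Lambda$, its four nearest neighbours are one unit lower, and its two diagonal neighbours at $x_1+1$ are also lower. It can therefore slide down with $k\le2$, which reduces $\sum_x|h(x)-h_0(x)|$ by two. A negative minimum is raised in the same way. Once all heights are 0 or 1, parity forces $h=h_0$.

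The rates $w_0,w_1,w_2$ are bounded below for bounded $\varepsilon X$, including at $\varepsilon=0$, and the total rate is at most $|\Lambda|$. Hence there is a $\zeta>0$, independent of the input and the initial structure, such that the system is flat after unit time with probability at least $\zeta$. The unit-time propagator is thus $\zeta$ times a reset to the flat state plus $1-\zeta$ times a stochastic matrix. It contracts vectors of zero sum by the factor $1-\zeta$ in the $\ell^1$ norm. This standard Markov-chain argument, also used for stochastic reservoirs,\cite{Stochastic} proves exponential forgetting.

The heat-bath rates are analytic near every $\varepsilon\ge0$. The Metropolis rates are polynomials in $\varepsilon$ for small $\varepsilon$. In a sufficiently small complex neighbourhood of such a point, the unit-time propagator changes in norm by at most $\zeta/2$, uniformly in the input, and still conserves sums. It therefore still contracts vectors of zero sum.

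Let $p^{(T)}$ be the distribution at time $t$ obtained from the flat state at time $t-T$. The difference $p^{(T+1)}-p^{(T)}$ is a bounded vector of zero sum propagated for time $T$, so it is $O[(1-\zeta/2)^T]$ throughout the neighbourhood. The limiting distribution is therefore analytic, and its Taylor coefficients are the limits of those of $p^{(T)}$. Cauchy's estimates bound its Taylor remainders uniformly over inputs and times.

The same argument gives analyticity in the mixing parameter $\lambda\in[0,1)$, because the flattening slides retain positive rates.

\subsection*{2. A linked-cluster bound}

We adapt the inclusion--exclusion form of the linked-cluster expansion\cite{Tang} to the driven dynamics, using a perimeter count of the kind familiar from low-temperature Ising droplets.\cite{Neves} Throughout this section the system starts flat a fixed time $T$ before the readout. We write $\psi_x=e^{i\alpha h(x)}$ and $\Cov(Y,Y')=\langle Y\overline{Y'}\rangle-\langle Y\rangle\overline{\langle Y'\rangle}$.

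Let $K(S)$ be a mean or covariance of bounded observables when only the columns in the set $S$ may move. Define
\begin{equation}
\widehat K(S)=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}K(S'),\qquad\text{so that}\qquad K(\Lambda)=\sum_{S\subseteq\Lambda}\widehat K(S).
\label{mobius}
\end{equation}
Call $S$ connected if it is connected through nearest and diagonal neighbours. Distinct components evolve independently. Thus $\langle\psi_x\rangle$ depends only on the component containing $x$. The same is true of $\Cov(\psi_x,\psi_y)$, which vanishes unless that component also contains $y$. Terms in the alternating sum then cancel in pairs. For nonempty $S$, we obtain $\widehat K(S)=0$ unless $S$ is connected and contains $x$ (for the mean) or both $x$ and $y$ (for the covariance).

Let $e(S)$ be the number of diagonally adjacent pairs in $S$. We claim that, for any such mean or covariance $K$,
\begin{equation}
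\widehat K(S)=O\big(\varepsilon^{\omega(S)}\big),\qquad\omega(S)=2|S|-e(S).
\label{order}
\end{equation}
Give each column a rate-one Poisson clock whose rings carry independent marks, uniform on $[0,1]$. At a ring, a mobile column slides if it is able to and the mark is below $w_k$. Use the same clocks for every $S'\subseteq S$. For a covariance, use two independent families of clocks, since a covariance is half the mean product of the differences between two independent copies.

Put $y_*=\varepsilon X_*<1$. Starting with no flags, flag a column of $S$ when one of its clocks rings with a mark below $y_*^{2-j}$, where $j$ is the number of its diagonal neighbours already flagged. We show by induction over the rings that no unflagged column has moved in any of the coupled processes. At its first move, a column is level with all its unflagged diagonal neighbours, so $k\ge4-j$. Equation~\eqref{rates} then gives $w_k\le y_*^{2-j}$, a bound that is trivial for $j\ge2$. The ring that moves the column therefore also flags it.

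If some column $z\in S$ is never flagged, the processes for $S'$ and $S'\cup\{z\}$ coincide for every $S'$. The alternating sum in Eq.~\eqref{mobius} then cancels for that realisation of the clocks. So $|\widehat K(S)|$ is at most a constant times the probability that all of $S$ is flagged. For flagging to occur in a specified order, each column $z$ needs a mark below $y_*^{2-j_z}$, where $j_z$ counts its diagonal neighbours earlier in that order. These events are independent, and each has probability at most $2Ty_*^{2-j_z}$. Since $\sum_zj_z=e(S)$, summing over orders bounds the probability by $|S|!\,(2T)^{|S|}y_*^{\omega(S)}$. This proves Eq.~\eqref{order}.

Geometrically, $\omega(S)$ is the total number of maximal unbroken runs of $S$ along the two diagonal directions. It is at least the number of values of $x_1+x_2$ on $S$ plus the number of values of $x_1-x_2$. Each of these coordinates changes by at most two between neighbouring columns. If a connected set contains two columns separated by $d=(d_1,d_2)$, it follows that
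\begin{equation}
\omega(S)\ge\Big(\frac{|d_1+d_2|}2+1\Big)+\Big(\frac{|d_1-d_2|}2+1\Big)=\max(|d_1|,|d_2|)+2.
\label{geometry}
\end{equation}
For $d=(r,\pm r)$, equality requires $S$ to lie on a single diagonal and to have $r+1$ members. It must then be the straight rod joining the two columns.

\subsection*{3. Proof of Result 1}

We keep $T$ finite at first. Let only a diagonal rod of columns $0,\dots,r$ be mobile. Their nearest neighbours are frozen, so each column has two available positions. Let $n_i=1$ if column $i$ is displaced and $n_i=0$ otherwise, and write $G_r=\Cov(n_0,n_r)$ for this rod. No proper subset of the rod connects its ends, so Eq.~\eqref{order} gives $G_r=O(\varepsilon^{r+2})$.

For both choices of kinetics,
\[
w_4=\varepsilon^2X^2+O(\varepsilon^3),\qquad w_3=\varepsilon X+O(\varepsilon^2),\qquad w_0,w_1=1+O(\varepsilon).
\]
A single column obeys $d\langle n_0\rangle/dt=w_4-(w_0+w_4)\langle n_0\rangle$. The coefficient of $\varepsilon^2$ in $G_0=\langle n_0\rangle-\langle n_0\rangle^2$ therefore satisfies the first of Eqs.~\eqref{cascade}.

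For $r\ge1$, the expected rate of change of $n_0$ in a given structure is
\[
w_4-(w_0+w_4)n_0+(w_3-w_4)n_1+(w_0+w_4-w_1-w_3)n_0n_1.
\]
Only one column moves at a time, and the two ends of the rod are equivalent. Hence
\begin{equation}
\begin{split}
\tfrac12\dot G_r={}&-(w_0+w_4)G_r+(w_3-w_4)\Cov(n_1,n_r)\\
&+(w_0+w_4-w_1-w_3)\Cov(n_0n_1,n_r).
\end{split}
\label{rod}
\end{equation}
The only connected subsets of the rod containing columns $1$ and $r$ are $\{1,\dots,r\}$ and the whole rod. Thus $\Cov(n_1,n_r)=G_{r-1}+O(\varepsilon^{r+2})$. The last covariance in Eq.~\eqref{rod} vanishes if any column of the rod is frozen, so it is $O(\varepsilon^{r+2})$, and its prefactor is $O(\varepsilon)$. We conclude that
\[
\dot G_r=-2G_r+2\varepsilon XG_{r-1}+O(\varepsilon^{r+3}).
\]
By induction, $G_r=\varepsilon^{r+2}\Phi_r^{(T)}+O(\varepsilon^{r+3})$, where $\Phi^{(T)}$ solves Eq.~\eqref{cascade} from zero initial values at time $t-T$.

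Now let all of $\Lambda$ move, and take $x,y\in D$ at distance $r\sqrt2$. If their separation is $(\pm r,\pm r)$, then only the rod between them contributes to the covariance at order $\varepsilon^{r+2}$. A displacement multiplies $\psi$ by $e^{\pm2i\alpha}$, with the same sign at both ends, and $|e^{2i\alpha}-1|^2=4\sin^2\alpha$. Therefore
\begin{equation}
\Cov(\psi_x,\psi_y)=4\sin^2\!\alpha\;\varepsilon^{r+2}\Phi_r^{(T)}+O(\varepsilon^{r+3}).
\end{equation}
Every other separation of the same length has $\max(|d_1|,|d_2|)\ge r+1$, so its covariance is $O(\varepsilon^{r+3})$ by Eq.~\eqref{geometry}.

It remains to treat the product of the means. Since $d_1^2+d_2^2=2r^2$ is even, $x$ and $y$ lie on the same sublattice. By Eq.~\eqref{geometry}, the sets that contribute to $\langle\psi_x\rangle$ through order $\varepsilon^{R+2}$ extend at most $R$ columns from $x$, so they all lie in $\Lambda$. To this order, $\langle\psi_x\rangle$ is thus constant on each sublattice of $D$. A unit translation combined with $h\mapsto1-h$ exchanges the sublattices and preserves both the flat state and the rates. It sends $\psi$ to $e^{i\alpha}\overline\psi$, so the two constants have the same modulus. Consequently $\langle\psi_x\rangle\overline{\langle\psi_y\rangle}=\mu+O(\varepsilon^{R+3})$, where $\mu$ depends on the input and on $\varepsilon$ but not on the pair.

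Averaging over pairs gives
\[
Z_r=\mu+\gamma_r\varepsilon^{r+2}\Phi_r^{(T)}+O(\varepsilon^{r+3})\quad(r\le R),\qquad Z_{R+1}=\mu+O(\varepsilon^{R+3}).
\]
Here $\gamma_r$ is $4\sin^2\alpha$ times the fraction of pairs at distance $r\sqrt2$ that lie along a diagonal, and so is positive. For every finite $T$, the Taylor coefficients of $Z_r-Z_{R+1}$ therefore vanish below order $r+2$, and the coefficient at that order is $\gamma_r\Phi_r^{(T)}$. As $T\to\infty$, the stable triangular system \eqref{cascade} gives $\Phi_r^{(T)}\to\Phi_r$. Section 1 transfers these coefficients to the infinite history and supplies a uniform bound on the remainder. This proves Eq.~\eqref{expansion}.

\end{document}
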